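# Hard rod mixtures with an exact density functional of finite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all one-dimensional lattice mixtures with translation-invariant pair interactions of finite range whose exact density functional has finite range. They are the additive hard rod mixtures with arbitrary contact interactions, where contacts may be forbidden and species of zero length are admitted. The classification follows from a criterion valid for every finite lattice gas with pair interactions: a direct correlation vanishes for all density profiles if and only if its two arguments are separated by a zero-dimensional cavity. In the continuum, no non-additive hard rod mixture has an exact functional of finite range.

---

Most density functionals in use have finite range, meaning that the external potential at a point is determined by the densities within a fixed distance. Percus's functional for hard rods [1] and its extensions to additive mixtures on the line [2] and on the lattice [3] are exact examples. Lattice fundamental measure theory [4] inherits the property, as does any approximation built from weighted densities of bounded support. It is therefore important to know which systems can be described exactly in this way.

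Bakhti, Schott and Maass [5] derived the lattice functional by the Markov chain method of Ref. [6]. They stressed the role of zero-dimensional cavities and suggested an extension to thermal interactions. Van Houdt [7] later solved the inverse problem for all hard core gases with a chordal exclusion graph (see also [8]) and found that his formula fails for a ring of four sites. Rods with nearest-neighbor interactions have been treated with auxiliary, implicitly determined variables [9–11]. For one species in the continuum, Percus singled out the sticky core as the explicitly solvable attractive case [12]. For non-additive rods there are an approximate fundamental measure functional [13], exact bulk correlations [14], and an exact lattice functional for a non-additivity of half a lattice unit [3]. To our knowledge, no necessary and sufficient condition for finite range has been given.

In this report we prove such a condition. (i) In any finite lattice gas with pair interactions, two particle positions have identically vanishing direct correlation exactly when a zero-dimensional cavity separates them. The couplings are arbitrary and fixed, and hard cores are allowed. (ii) In one dimension this yields all translation-invariant mixtures with a functional of finite range, and shows how far the construction of Ref. [5] extends. (iii) A binary lattice mixture of hard rods of lengths at least two belongs to this class exactly when its non-additivity is at most one lattice unit in magnitude. (iv) In the continuum, only additive hard rod mixtures do.

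The sufficiency in (i) is a familiar gluing argument, which has been used for articulation points and cliques [4,7,15–17]. The new part is the necessity.

We set $k_{\rm B}T=1$ and consider a finite set $V$ of *nodes*, each specifying a species and a position. With occupation numbers $n_u\in\{0,1\}$ and activities $z_u>0$, a microstate has weight

$$\pi(\mathbf n)=\prod_u z_u^{n_u}\prod_{u<v}w_{uv}^{\,n_un_v},\qquad 0\le w_{uv}<\infty. \tag{1}$$

Let $Z_V=\sum_{\mathbf n}\pi$ and $\chi_V=\pi/Z_V$. The densities $p_u=\langle n_u\rangle$ range over the interior of the convex hull of the allowed microstates, in one-to-one correspondence with the activities. The free energy functional is $F_V=\sum_up_u\log z_u-\log Z_V$. Its Hessian is the inverse covariance matrix of the $n_u$.

A pair $uv$ is *hard* if $w_{uv}=0$, *free* if $w_{uv}=1$, and *soft* otherwise. It is *compatible* if it is not hard. Hard and soft pairs are the bonds of the interaction graph, to which the words neighbor, path and connected refer. We write $N(D)$ for the nodes outside $D$ that have a neighbor in $D$. A *cavity* is a possibly empty set containing no compatible pair. It separates $x$ from $y$ if it contains neither and meets every path between them. The criterion (i) reads, for $x\ne y$,

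$$\frac{\partial^2F_V}{\partial p_x\partial p_y}\equiv0\quad\Longleftrightarrow\quad\text{some cavity separates }x\text{ from }y. \tag{2}$$

The derivative is rational in the activities. Hence, in the absence of such a cavity, it is nonzero for almost every profile.

For sufficiency, let $V$ be the disjoint union of $X$, a cavity $K$, and $Y$, with no bond between $X$ and $Y$. The densities fix the distribution on $K$, because $K$ holds at most one particle. The equilibrium distributions of the subsystems, taken at the given densities, can therefore be joined to form $\chi_{X\cup K}\chi_{K\cup Y}/\chi_K$. This distribution has the given densities and is of the form (1), so it equals $\chi_V$. Thus

$$F_V=F_{X\cup K}+F_{K\cup Y}-F_K, \tag{3}$$

which has no mixed derivative between $X$ and $Y$.

We apply this to $q$ species on a one-dimensional lattice. Let $w_{\alpha\beta}(d)$ couple the nodes $(\alpha,j)$ and $(\beta,j+d)$, and suppose that there are integers $l_\alpha\ge0$ with

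$$\begin{aligned}w_{\alpha\beta}(d)&=1&&\text{for }d>l_\alpha\text{ or }d<-l_\beta,\\ w_{\alpha\beta}(d)&=0&&\text{for }-l_\beta<d<l_\alpha,\ \text{ if }l_\alpha,l_\beta\ge1.\end{aligned} \tag{4}$$

These are additive rods, labeled by their left ends, with arbitrary contact weights $\omega_{\alpha\beta}=w_{\alpha\beta}(l_\alpha)\ge0$. A species of zero length may interact arbitrarily with whatever covers or touches its position.

The sets $K_k=\{(\alpha,j):k-l_\alpha<j\le k\}$ are separating cavities. With the blocks $B_k=\{(\alpha,j):k-l_\alpha\le j\le k\}$, repeated gluing gives a Markov chain and a functional of finite range,

$$\chi=\prod_k\frac{\chi_{B_k}}{\chi_{K_k}},\qquad F=\sum_k\left(F_{B_k}-F_{K_k}\right). \tag{5}$$

If all $l_\alpha\ge1$, Eq. (5) can be written with the weighted densities $S_k^{(m)}=\sum_\alpha\sum_{j=1-m}^{l_\alpha-1}p^\alpha_{k-j}$ of Refs. [3,5]. Let $\gamma_k^{\alpha\beta}$ be the probability that no rod crosses site $k$, a rod $\alpha$ ends there and a rod $\beta$ starts there. The index 0 stands for no rod, and $\omega=1$ if an index is 0. The equilibrium distribution of $B_k$ gives the unique table $\gamma_k^{\alpha\beta}=\omega_{\alpha\beta}a_\alpha b_\beta$ with row sums $(1-S^{(1)}_{k-1},\,p^\alpha_{k-l_\alpha})$ and column sums $(1-S^{(1)}_k,\,p^\beta_k)$.

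Comparing the microstate with one rod to the empty one gives the activity, and hence the Mermin potential,

$$z_k^\alpha=\frac{\gamma_k^{0\alpha}\gamma_{k+l_\alpha}^{\alpha0}}{p_k^\alpha}\,\frac{\prod_{j=k}^{k+l_\alpha-1}(1-S_j^{(1)})}{\prod_{j=k}^{k+l_\alpha}\gamma_j^{00}}. \tag{6}$$

With forbidden contacts omitted from the sum, the functional is

$$F=\sum_k\Big\{\sum_{\alpha,\beta=0}^q\gamma_k^{\alpha\beta}\log\frac{\gamma_k^{\alpha\beta}}{\omega_{\alpha\beta}}-\sum_{\alpha=1}^qp_k^\alpha\log p_k^\alpha-(1-S_k^{(1)})\log(1-S_k^{(1)})\Big\}. \tag{7}$$

For $\omega\equiv1$, each entry of the table is the product of its row and column sums divided by $1-S_k^{(0)}$, and the functional of Ref. [5] is recovered. The one-component case [6,9], the Potts chain [18] and the continuum analogue [10] are also known.

We turn to the necessity in (2). For neighbors the derivative tends to $1-w_{xy}\ne0$ at low density, so we assume that $xy$ is free. We will attach an irreducible factor of a moment determinant to each soft bond and each chordless cycle. If no cavity intervenes, the factors at $x$ and $y$ coincide, and this is incompatible with a vanishing direct correlation.

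**Step 1.** Let $G$ be the Gram matrix of the functions $1,n_u$ with respect to $\pi$, and define

$$\Delta_V=\det G\Big/\prod_uz_u .$$

Define $\Gamma_{V,x}$ in the same way, with the function $n_x$ and the divisor $z_x$ omitted. Both are polynomials with constant term 1. A *factor* will always be irreducible, and constant multiples are ignored. We write $P|_W$ for $P$ with the activities outside $W$ set to zero. A superscript $v$ denotes the substitution $z_u\to w_{uv}z_u$. Dividing row $v$ by $z_v$, setting $z_v=0$ and iterating gives

$$\Delta_V|_W=\Delta_W\prod_{v\notin W}Z_W^v,\qquad \Gamma_{V,x}|_W=\Gamma_{W,x}\prod_{v\notin W}Z_W^v\quad(x\in W). \tag{8}$$

For connected $W$, the polynomial $Z_W$ is irreducible. Indeed, it has degree one in each variable, so its factors involve disjoint variables, while $1+z_a+z_b+w_{ab}z_az_b$ does not split for a bond.

Let $J$ be the set of nodes compatible with $v$, and $H$ the set of those hard to it. The functions $1-n_v$ and $n_u$, $u\in H$, vanish when $n_v=1$. In a basis containing them, one reads off that $\Delta_V$ has degree $|J|$ in $z_v$, with leading coefficient

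$$\operatorname{lead}_v\Delta_V\propto\Delta_J^v\,\det G_H\Big/\prod_{u\in H}z_u. \tag{9}$$

Here $G_H$ is the Gram matrix of $1$ and the $n_u$, $u\in H$, in the system $V-v$. By (8), the degree $|J|$ is already attained on the $z_v$ axis. For every factor of $\Delta_V$, therefore, $\operatorname{lead}_v$ commutes with restriction to sets containing $v$.

For a hard pair $ab$, the same argument applies with the function $1-n_a-n_b$. It shows that $\Delta_V$ has joint degree at most $|V|-2$ in $z_a,z_b$, and that its part of degree $|V|-2$ is divisible by $Z_{V-a-b}$.

Suppose next that $A$ is connected and $v$ has a single neighbor $s$ in $A$, with $w=w_{vs}$. Subtracting from $n_v$ its conditional mean given $n_s$ makes it orthogonal to all other basis functions. Evaluating its norm gives

$$\begin{aligned}(1+z_v)(1+wz_v)\Delta_A&=R\,\Gamma_{A,v},\\ R&=(1+wz_v)Z_{A-v-s}+wz_s(1+z_v)Z^s_{A-v-s}.\end{aligned} \tag{10}$$

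For $w=0$, it follows that $Z_{A-v-s}$ divides $\Delta_A$. For soft $w$, the polynomial $R$ has degree one in each variable and has the irreducible restrictions

$$R|_{A-v}=Z^v_{A-v},\qquad R|_{vs}=\Delta_{vs}=1+w(z_v+z_s+z_vz_s).$$

Hence $R$ is a factor of $\Delta_A$. Its leading coefficient in $z_v$ is $wZ_{A-v}$.

**Step 2.** Call a factor of $\Delta_W$ *rigid* if it is simple and divides no $Z_W^u$, whatever the couplings of $u$. By (8), for each $V\supset W$ it divides the restriction of exactly one factor of $\Delta_V$, which we call its *lift*. If two lifts coincide in a subsystem, they coincide in every larger system.

For a soft bond, $\Delta_{ab}$ is rigid, since $\Delta_{ab}=Z^u_{ab}$ would require $w_{ab}^3=w_{ab}$. Denote its lift by $[a,b]$. We need two rules.

*(A) Soft bonds in a triangle of bonds have the same lift.*

If the third bond is hard, $\Delta$ has joint degree one in its two activities. Only one factor involves them, which proves the rule in this case.

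If all three bonds are soft, we show that $\Delta$ is irreducible. It has degree two in each variable. By (8) and (9), its constant and leading coefficients in each variable are products of two irreducible bilinear polynomials with positive coefficients. Every factor therefore involves all three variables. A splitting must be $\Delta=PQ$, where $P=\sum_IP_Iz^I$ and $Q=\sum_IQ_Iz^I$ have positive coefficients for all $I\subset\{1,2,3\}$ and constant term 1.

Put $\lambda=w_{12}w_{13}w_{23}$. The Cauchy–Binet formula writes $\det G$ as a sum over the tetrahedra spanned by vertices of the unit cube. The eight corner tetrahedra and the two regular ones give, respectively,

$$\prod_IP_IQ_I=\lambda^8,\qquad\sum_IP_IQ_{I^c}=8\lambda.$$

Equality of the arithmetic and geometric means forces $P_IQ_{I^c}=\lambda$ for all $I$. Naming the factors so that $P|_{23}=\Delta_{23}$, we get $Q_1=w_{12}w_{13}$. But $\Delta|_1=(1+w_{12}z_1)(1+w_{13}z_1)$ requires $Q_1\in\{w_{12},w_{13}\}$, a contradiction.

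*(B) If $ab$ and $cd$ are soft and the four cross pairs are hard, then $[a,b]=[c,d]$.*

On these four nodes $\Delta$ has degree one in each variable, so otherwise $\Delta=\Delta_{ab}\Delta_{cd}$. By Cauchy–Binet, the term $z_az_bz_cz_d$ would need five distinct microstates with eight particles in total. Five distinct microstates contain at most seven.

**Step 3.** A *star* with center $v$ is a disjoint union $A=\{v\}\cup D\cup T$. Here $D$ is nonempty, connected and contains no neighbor of $v$, and each node of $T$ is a neighbor of both $v$ and $D$. The polynomial $f_A=Z^v_{A-v}$ is irreducible. We claim that it is a simple factor of $\Delta_A|_{A-v}$.

This is clear for $|D|=1$ and $T=\emptyset$. Any star grows from a smaller one by repeatedly adding a node $u$ with a neighbor $d\in D$. On $A-v$, the addition multiplies $\Delta_A$ by $Z^u_{A-v}$. This multiplier is not divisible by $f_A$, since on the $z_d$ axis the two are $1+w_{ud}z_d$ and $1+z_d$. As $f_{A+u}$ restricts to $f_A$, the claim follows by induction.

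Let $O_v(A)$ be the unique factor of $\Delta_A$ whose restriction to $A-v$ is divisible by $f_A$. The same induction shows that $O_v(A)$ divides $O_v(A')|_A$ for stars $A\subset A'$ with center $v$. Applying (10) to a star on three nodes $v,s,d$, we obtain

$$O_v(A)=[v,s]\qquad\text{if }s\in T\text{ and }vs\text{ is soft}. \tag{11}$$

A *fork* is a star $B$ with $T=\{a,b\}$, where $va$ and $vb$ are hard and $w=w_{ab}>0$. Write $Z=Z_D$. Equation (9) gives $\operatorname{lead}_v\Delta_B=\Delta_DE$, with

$$E=ZZ^aZ^b+wZ^{ab}\left(z_aZZ^a+z_bZZ^b+z_az_bZ^aZ^b\right). \tag{12}$$

The irreducible polynomial $Z$ divides neither $Z^a$ nor $Z^b$. The determinant of $E$ as a bilinear form in $(1,z_a)$ and $(1,z_b)$ is

$$wZZ^aZ^bZ^{ab}\left(Z^aZ^b-wZZ^{ab}\right),$$

and is therefore nonzero. Removing the greatest common divisor of the four coefficients leaves an irreducible polynomial $E^*$, which contains a term in $z_az_b$. Consequently exactly one factor $Q_v(B)$ of $\Delta_B$ has a leading coefficient in $z_v$ that involves $z_a$ or $z_b$. This coefficient is divisible by $E^*$.

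Call the fork *exceptional* if $w_{ad}w_{bd}=1$ for all $d\in D$, and *regular* otherwise. Then

$$Q_v(B)=O_v(B)\qquad\text{for a regular fork}. \tag{13}$$

To see this, note that (10) gives $O_v(B-a)=Z$, so $Z$ divides $(\operatorname{lead}_vO_v(B))|_D$. By regularity, $Z$ does not divide the coefficient of $z_az_b$ in $E$, so it also divides $E^*|_D$. Since $Z$ is simple in $(\operatorname{lead}_v\Delta_B)|_D=\Delta_DZZ^aZ^b$, the two factors coincide.

**Step 4.** A *ring* $W$ is a chordless cycle of at least four nodes. It is a star about each of its nodes. Label a node $v$ by $Q_v(W)$ if both its bonds are hard, and by $O_v(W)$ otherwise. We show that the two ends of every bond have the same label. For a soft bond this is (11).

Suppose that both bonds $va$ and $vb$ are hard. The polynomial $Z^a_{W-a}$ involves $z_b$ but not $z_v$. Hence $\operatorname{lead}_vO_a$ involves $z_b$, and $O_a=Q_v$. If $a$ also has two hard bonds, its fork is regular because $w_{vb}=0$, and (13) gives $Q_a=O_a$.

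There remains a hard bond $ab$ whose adjoining bonds $aa'$ and $bb'$ are soft. Put $I=W-a-b$. By (9),

$$\operatorname{lead}_a\Delta_W\propto\Delta^a_IZ_IZ_I^b. \tag{14}$$

The factor $Z_I$ is simple here. It does not divide $Z_I^b$. To treat $\Delta_I^a$, restrict it by (8) to $a'$ and the next node $a''$ of $I$. Each polynomial in the resulting product has degree at most one in each variable and has a linear coefficient different from 1. None is therefore divisible by $Z_{a'a''}$.

By Step 1 and (14), $\Delta_W$ has joint degree $|I|$ in $z_a,z_b$. Its top part is divisible by $Z_I$ and does not vanish at $z_b=0$. Some factor $P$ thus has a top part divisible by $Z_I$, and $Z_I$ divides $\operatorname{lead}_aP$ at $z_b=0$. By (11) and (10), applied to the path $W-b$, the same holds for $O_a$. Hence $P=O_a$, and by symmetry $P=O_b$.

The common label $P_W$ is rigid. If $W$ has a soft bond, $P_W$ is the lift of that bond, and rigidity follows by restriction to it. Otherwise $P_W=O_v$ for all $v$, so it is simple and involves all variables. As a factor of $Z_W^u$ it would then equal $Z_W^u$. Its restriction to $W-v$ would be irreducible and involve the neighbors of $v$, and so could not be divisible by $Z^v_{W-v}$.

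Every ring therefore has a lift, which equals that of each of its soft bonds.

**Step 5.** Fix $v\in V$. Let $D$ be a component of the graph left after deleting $v$ and its neighbors, and put $T=N(D)$.

*(C) All soft bonds within $T+v$ and all rings through $v$ that meet $D$ have the same lift.*

Call the soft bond itself, or the two neighbors of $v$ on the ring, the *base*. The bases are precisely the compatible pairs in $T+v$, since a free pair is completed to a ring by $v$ and a shortest path through $D$.

If a base is a soft bond at $v$, or contains a soft neighbor of $v$, then (11), (A) and Step 4 identify the lift with $O_v$ in the star $\{v\}\cup D\cup T$.

Any other base $ab$ defines a fork $B=\{v,a,b\}\cup D$, in which the lift is $Q_v(B)$. For a ring this holds because $\operatorname{lead}_vP_W$ involves $z_a$. For a soft bond it holds because $\Delta_{vab}=\Delta_{ab}$. If the fork is regular, (13) again identifies the lift with $O_v$.

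Thus the lift depends only on the base, and it is the same for all non-exceptional bases. Now let $ab$ be exceptional. Every neighbor $d\in D$ of $a$ is soft to both $a$ and $b$. The triangle $abd$ or the ring $vadb$ shows that the base $ab$ has lift $[a,d]$.

If $ac$ is another base, take a shortest path from $a$ to $c$ with nonempty interior in $D$. Close it by the bond $ac$ if that is soft, and through $v$ otherwise. The resulting triangle or ring contains a bond $ad$, so $ac$ has the same lift as $ab$. Intersecting bases therefore always agree, and so do disjoint bases with a compatible cross pair.

It remains to compare an exceptional $ab$ with a base $ce$ when all four cross pairs are hard. If $ce$ is free and one of its nodes is soft to $v$, replace it by that soft bond. Then use the cases already proved:

- If $ab$ and $ce$ are both soft, apply (B).
- If $ab$ is free, take $a$ as center, with the component containing $b$. This equates the lift of the ring $vadb$ with that of the soft bond $ce$ or the ring $acbe$.
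- If $ce$ is free, take $c$ as center, with the component containing $e$. This equates the lift of a ring through $v$ with base $ce$ with that of the soft bond $ab$ or the ring $acbe$.

The bases at the new centers are non-exceptional, because each contains a node hard to $b$ or to $e$, respectively. This proves (C).

Denote the common lift in (C) by $[v,t]$, for any $t\in D$. For a compatible pair on a ring, $[a,b]=[b,a]$ is then the lift of that ring. Moreover,

$$[a,b]=[v,t]\qquad\text{for every compatible pair }ab\text{ in }N(D)+v. \tag{15}$$

Rule (B) now extends to any two compatible pairs that are soft or lie on rings. If $ab$ is free, it is a case of (15) with center $a$.

**Step 6.** Let $X,T,Y$ be disjoint. Suppose that $X$ and $Y$ are connected, that no bond joins them, and that each node of $T$ has a neighbor in both. Every free pair in $T$ then lies on a ring through $X$ and $Y$.

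*(D) All compatible pairs in $T$ have the same lift, denoted $[T]$.*

By the extended rule (B), it suffices to compare two pairs $ab$ and $ac$. If $bc$ is hard, use (A) when both are soft, and (C) with center $a$ otherwise.

If $bc$ is compatible, shrink $X$ to a minimal connected set containing neighbors of $a$, $b$ and $c$, and fix $y\in Y$. For two of these nodes $r,s$, take a shortest path between them with nonempty interior in $X$. Let $u$ be the node following $r$. Then $[r,s]=[u,y]$, as follows:

- If $rs$ is free, close the path to a ring through $Y$ and use (C).
- If $rs$ is soft and the path is $rus$, use (15).
- If $rs$ is soft and the path is longer, close it by the bond $rs$ and use (C), noting that $us$ is free and $s$ has a neighbor in $Y$.

If $|X|=1$, all three pairs therefore agree. Otherwise $X$ has two nodes each of whose removal leaves it connected. By minimality, each is the only neighbor in $X$ of one of $a,b,c$, and so equates the two pairs containing that node. The two nodes belong to different members of $\{a,b,c\}$, so all three pairs agree.

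**Step 7.** Suppose that no cavity separates $x$ from $y$. We show that

$$[x,y]=[y,x]. \tag{16}$$

Start with $X=\{x\}$. Let $Y$ be the component of $y$ after deleting $x$ and its neighbors, and put $T=N(Y)$. This set separates $x$ from $y$, so it contains a compatible pair, and $[T]=[x,y]$.

We move $T$ toward $y$ by the standard operation for generating minimal separators [19]. For $u\in T$ not a neighbor of $y$, let $Y_u$ be the component of $y$ in $Y\setminus N(u)$. Choose $u$ so that $Y'=Y_u$ is maximal under inclusion, and set $T'=N(Y')$. The triple $X+u,T',Y'$ again satisfies the assumptions of Step 6. Moreover $T'$ is not a cavity and $Y'\subsetneq Y$.

For $s\in T\setminus T'$ we have $Y'\subset Y_s$, and hence $Y'=Y_s$. Every node of $T\setminus T'$ is therefore a neighbor of every node of $T'\setminus T$.

We claim that $[T]=[T']$. This is clear if $M=T\cap T'$ contains a compatible pair. Otherwise choose compatible pairs $ab$ in $T$ and $cd$ in $T'$ with $a,c\notin M$. Then

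$$[t,x]=[T]\quad(t\in T'\setminus T),\qquad[s,y]=[T']\quad(s\in T\setminus T'). \tag{17}$$

If $b$ is a neighbor of $t$, the first identity is (15). If not, then $b\in M$ and $[t,b]=[t,x]$. In that case a ring runs from $t$ to $a$, on to $b$ directly or through $X$, and back to $t$ through $Y'$. It gives $[t,b]=[a,b]$. The second identity follows symmetrically.

If $d\in M$, it has a neighbor in $X$, so (C) gives $[T']=[c,d]=[c,x]=[T]$. The case $b\in M$ is symmetric. Otherwise all four cross pairs are bonds. If all are hard, the extended rule (B) applies. If one of them, $st$, is soft, then (15) and (17) give $[T]=[t,x]=[s,t]=[s,y]=[T']$.

The process ends when all nodes of $T$ are neighbors of $y$. Then $[T]=[y,x]$ by (15), which proves (16).

**Step 8.** The factor $[x,y]$ does not divide $\Gamma_{V,x}$. To see this, return to the initial sets $Y$ and $T$. If $x$ has a soft bond to some $s\in T$, divisibility would imply, by (8) and rigidity, that $\Delta_{xs}$ divides $\Gamma_{xs,x}=(1+z_x)(1+w_{xs}z_x)$. This is false.

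Otherwise a compatible pair $ab$ in $T$ defines a fork $B=\{x,a,b\}\cup Y$. Its factor $Q_x(B)$ is the lift of a rigid factor, so it divides no $Z_B^u$ and would have to divide $\Gamma_{B,x}$. The computation leading to (9) gives

$$\operatorname{lead}_x\Gamma_{B,x}=\Delta_Y\left[Z_Y^aZ_Y^b+w_{ab}Z_Y^{ab}\left(z_aZ_Y^a+z_bZ_Y^b\right)\right].$$

This has joint degree one in $z_a,z_b$, so it is not divisible by $E^*$. In the same way, $[y,x]$ does not divide $\Gamma_{V,y}$.

If the derivative in (2) vanished identically, so would the $xy$ cofactor of $G$. Jacobi's identity for complementary minors would then imply that $\Delta_V$ divides $\Gamma_{V,x}\Gamma_{V,y}$. But the irreducible factor (16) divides neither. This completes the proof of (2).

We can now classify the translation-invariant one-dimensional mixtures with pair interactions of finite range. We assume that the infinite interaction graph is connected. Otherwise $F$ is a sum over components, each finite or of the same type on a coarser lattice. The functional has *finite range* if the derivative in (2) vanishes identically beyond some distance, uniformly in the size of the system.

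*The exact functional has finite range if and only if the couplings take the form (4) after a suitable choice of origin for each species.*

Sufficiency is Eq. (5). For necessity, note that by connectedness and periodicity, nodes at a bounded distance are joined by paths of bounded length. Take a shortest path between two very distant nodes. Near its middle choose $x,y$ slightly farther apart than the range of $F$.

By (2), a cavity separates $x$ from $y$ in every large finite system. Only finitely many cavities meet the path between $x$ and $y$, so one cavity $K$ separates them in the infinite system. The path has no chords, so $K$ meets it only between $x$ and $y$, far from both ends. Removing $K$ therefore leaves distinct components $X$ and $Y$, containing all nodes far to the left and far to the right, respectively.

The translate $K+1$ is a cavity and cannot meet both $X$ and $Y$. If it missed $Y$, we would have $Y\subset Y+1$, which is impossible because $Y$ has a leftmost node. Hence it misses $X$, and $X\subset X+1$. Both $X$ and $X\cup N(X)$ are thus closed under shifts to the left. Choose the origins and integers $l_\alpha\ge0$ so that

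$$X\cup N(X)=\{(\alpha,j):j\le0\},\qquad X=\{(\alpha,j):j\le-l_\alpha\}.$$

No bond joins $X$ to a node with $j\ge1$, which is the first line of (4). The set $N(X)\subset K$ is a cavity, which is the second.

Non-additive hard rods are a special case. Let $\sigma_{\alpha\beta}\ge1$ be the least distance at which a rod $\beta$ can lie to the right of a rod $\alpha$, and assume $\sigma_{\alpha\alpha}\ge2$. Condition (4) becomes

$$\sigma_{\alpha\beta}=\xi_\alpha+\eta_\beta+\epsilon_{\alpha\beta},\qquad \xi_\alpha,\eta_\beta\in\mathbb Z,\quad\epsilon_{\alpha\beta}\in\{0,1\}, \tag{18}$$

where $\epsilon_{\alpha\beta}=1$ marks a forbidden contact. A binary mixture therefore has a functional of finite range exactly when

$$|\delta|\le2,\qquad\delta=\sigma_{12}+\sigma_{21}-\sigma_{11}-\sigma_{22}. \tag{19}$$

The non-additivity is $\delta/2$. Reference [5] treats $\delta=0$, and the mixed-parity case of Ref. [3] is $\delta=1$. For $\delta=2$, contacts between unlike rods are forbidden. With $r_\alpha=p^\alpha_{k-l_\alpha}$ and $s_\alpha=p_k^\alpha$, the table in (7) is then fixed by

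$$\begin{aligned}\gamma_k^{11}\left(1-S_k^{(0)}-r_2-s_2+\gamma_k^{22}\right)&=r_1s_1,\\ \gamma_k^{22}\left(1-S_k^{(0)}-r_1-s_1+\gamma_k^{11}\right)&=r_2s_2,\end{aligned} \tag{20}$$

which reduce to one quadratic equation. Interchanging columns 1 and 2 of the table gives $\delta=-2$.

Finally, consider hard rods on the line with contact distances $\sigma_{\alpha\beta}=\sigma_{\beta\alpha}>0$, and suppose that $2\sigma_{12}\ne\sigma_{11}+\sigma_{22}$. Let the external potential exclude all other species and confine these two to narrow intervals around the points of $h\mathbb Z$, where no $\sigma_{\alpha\beta}/h$ is an integer. For sufficiently narrow intervals, overlap depends only on which intervals are occupied. The excess functional is then exactly that of the lattice mixture with contact distances $\lceil\sigma_{\alpha\beta}/h\rceil$, evaluated at the masses of the intervals. For small $h$ this mixture violates (19). Together with Ref. [2], this shows that a continuum hard rod mixture has an exact density functional of finite range if and only if it is additive.

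---

[1] J. K. Percus, J. Stat. Phys. **15**, 505 (1976).

[2] T. K. Vanderlick, H. T. Davis, and J. K. Percus, J. Chem. Phys. **91**, 7136 (1989).

[3] L. Lafuente and J. A. Cuesta, J. Phys.: Condens. Matter **14**, 12079 (2002).

[4] L. Lafuente and J. A. Cuesta, arXiv:cond-mat/0401186; arXiv:cond-mat/0504413.

[5] B. Bakhti, S. Schott, and P. Maass, arXiv:1201.4064.

[6] J. Buschle, P. Maass, and W. Dieterich, arXiv:cond-mat/9911240.

[7] B. Van Houdt, arXiv:1602.08290.

[8] P. S. Swamy, V. P. K. Bellam, R. K. Ganti, and K. Jagannathan, arXiv:1702.06772.

[9] B. Bakhti, G. Müller, and P. Maass, arXiv:1312.4142.

[10] G. R. Brannock and J. K. Percus, J. Chem. Phys. **105**, 614 (1996).

[11] C. Tutschka and J. A. Cuesta, arXiv:cond-mat/0205661.

[12] J. K. Percus, J. Stat. Phys. **28**, 67 (1982); see also the account in Ref. [11].

[13] M. Schmidt, Phys. Rev. E **76**, 031202 (2007).

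[14] A. Santos, Phys. Rev. E **76**, 062201 (2007).

[15] J. K. Percus and L. Šamaj, J. Stat. Phys. **77**, 421 (1994).

[16] N. Clisby and B. M. McCoy, J. Stat. Phys. **122**, 15 (2006).

[17] P.-L. Loh and M. J. Wainwright, arXiv:1212.0478.

[18] S. Heinrichs, W. Dieterich, P. Maass, and H. L. Frisch, arXiv:cond-mat/0304161.

[19] T. Kloks and D. Kratsch, SIAM J. Comput. **27**, 605 (1998).
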